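\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Level-Crossing Effect of Nuclear Quadrupoles on the Heat Conductivity of Cold Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tunneling model of glasses gives a heat conductivity $\kappa_{TLS}\propto T^2$. We calculate $\Sigma=\kappa/\kappa_{TLS}$ when the tunneling atoms carry nuclear quadrupoles, without assuming that the tunneling levels are well separated on the nuclear scale. For any set of spins whose field gradients turn by a small angle $\theta$, we show that $\Sigma\simeq1-|\theta|g(T)/T$ and give the positive function $g$ explicitly. If the nuclear ground level is gapped and has at most Kramers degeneracy, $\Sigma$ is below one at every temperature, and $1-\Sigma\propto\theta^2T^2$ as $T\to0$. This reverses the enhancement predicted earlier and removes its low temperature plateau. For spin $3/2$ we obtain the phonon mean free path exactly at all angles and temperatures. It shows that an arbitrarily large enhancement occurs when the nuclear ground states of the two wells are nearly orthogonal.
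\end{abstract}

\maketitle

\section{Introduction}

Below about 1~K, the thermal properties of dielectric glasses bear little resemblance to those of crystals. The specific heat is nearly linear in $T$, and the heat conductivity $\kappa$ is small and nearly quadratic\cite{ZP}. The standard tunneling model attributes both laws to two level systems (TLS), which are groups of atoms tunneling in a double well\cite{Phi72,AHV}. Phonons carry the heat, and resonant absorption by the TLS limits their mean free path\cite{Phi87}.

At millikelvin temperatures this picture is incomplete, since non-magnetic glasses respond to magnetic fields\cite{Str98}. W\"urger, Fleischmann and Enss explained the effect in polarization echoes by nuclear quadrupoles, whose electric field gradient (EFG) turns when an atom tunnels\cite{WFE}. Isotope substitution confirmed this mechanism\cite{Nag04}, and further anomalies were seen in glasses with very large quadrupole moments\cite{Luck}.

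The theory has mostly dealt with dielectric properties. Burin {\it et al.} showed that a small overlap of the nuclear ground states suppresses coherent tunneling\cite{Burin}. Polishchuk {\it et al.} studied the additional resonances provided by nuclear sublevels\cite{Pol05}. Sereda, Polishchuk and Burin found that such resonances correct the permittivity by a term of order $|\epsilon_q|/T$, where $\epsilon_q$ is the quadrupole energy. They also found the levels for an axial spin $I=1$ in closed form\cite{Ser07}. The permittivity is an integral of the absorption spectrum. The heat conductivity involves the reciprocal of that spectrum, so it requires the line shape itself.

The only calculation of the quadrupole effect on $\kappa$ known to us is that of Akbari\cite{Akb07}. He kept the nuclear coupling within each TLS level and dropped the part that connects the two levels. He concluded that $\Sigma=\kappa/\kappa_{TLS}$ rises on cooling and saturates up to one percent above unity. Here we treat the full Hamiltonian and find that the dropped part gives the leading effect. It is of first order in the rotation angle and has the opposite sign.

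Section II defines the model and diagonalizes it for $I=3/2$. Section III derives the conductivity. The main results are Eqs.~(\ref{main}), (\ref{lowT}) and (\ref{allT}) for general spins at small angles, and Eq.~(\ref{exact}) for $I=3/2$ at all angles. Section IV summarizes the temperature regimes.

\section{TLS coupled to nuclear spins}

We set $\hbar=k_B=1$ and $\beta=1/T$. A bare TLS has the Hamiltonian
\begin{equation}
h=\tfrac12(\Delta\sigma_z+\Delta_0\sigma_x),
\end{equation}
and its parameters have the density $P_0/2\Delta_0$ on $-\infty<\Delta<\infty$, $\Delta_0>0$. We write $\Delta=Ew$ and $\Delta_0=Eu$, with $w=\cos\varphi$ and $u=\sin\varphi$. Then $d\Delta\,d\Delta_0/\Delta_0=dE\,d\varphi/u$. In the eigenbasis $|\pm\rangle$ of $h$ we use Pauli matrices $\tau$:
\begin{equation}
h=\tfrac12E\tau_z,\quad \sigma_z=w\tau_z-u\tau_x,\quad\sigma_y=\tau_y,
\end{equation}
with $\tau_x=\tau_++\tau_-$ and $[h,\tau_\pm]=\pm E\tau_\pm$.

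The TLS carries any finite number of nuclei, with $N$ spin states in total. In zero magnetic field their Hamiltonian $V$ is a sum of terms
\begin{equation}
\epsilon_q[3I_1^2+\eta(I_2^2-I_3^2)-{\bf I}^2],\qquad 0\le\eta\le1 .
\end{equation}
Tunneling rotates the EFG of nucleus $j$ by an angle $c_j\theta$ about an axis ${\bf n}_j$. With $J=\sum_jc_j{\bf n}_j\cdot{\bf I}_j$, the nuclear Hamiltonians in the two wells are $V_{L,R}=e^{\pm i\theta J/2}Ve^{\mp i\theta J/2}$. The full Hamiltonian is
\begin{equation}
H=h+\bar V+\tfrac12\sigma_zW,
\label{H}
\end{equation}
where
\begin{align}
\bar V&=\tfrac12(V_L+V_R)=V+O(\theta^2),\nonumber\\
W&=V_L-V_R=i\theta[J,V]+O(\theta^3).
\end{align}
The approximation of Ref.~\onlinecite{Akb07} consists in omitting $-u\tau_xW/2$ from Eq.~(\ref{H}).

The unitary transformation $e^{i\theta J\sigma_z/2}$ leaves $\sigma_z$ unchanged and gives a second form,
\begin{equation}
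\tilde H=V+\tfrac12\Delta\sigma_z+\tfrac12\Delta_0\sigma_xe^{i\theta J\sigma_z},
\quad\tilde\sigma_y=\sigma_ye^{i\theta J\sigma_z}.
\label{Ht}
\end{equation}
The perturbation of $h+V$ is $O(\theta)$ in Eq.~(\ref{H}) and $O(\theta\Delta_0)$ in Eq.~(\ref{Ht}). We shall use both facts. Conjugation by $\sigma_x$ reverses $\Delta$ and $\theta$ together. Averaged quantities are therefore even in $\theta$, and we take $\theta\ge0$.

Let $|i\rangle$ and $E_i$ be the exact eigenstates and energies, and put $\omega_{ij}=E_j-E_i$. From $[H,\sigma_z]=-i\Delta_0\sigma_y$ we have
\begin{equation}
|\omega_{ij}|\,|(\sigma_z)_{ij}|=\Delta_0|(\sigma_y)_{ij}|.
\label{comm}
\end{equation}

\medskip\noindent{\it The ensemble.}
The pair $(V,J)$ may have any distribution that is independent of $\Delta$, $\Delta_0$ and $\theta$, provided that $N$, $\|V\|$ and $\|J\|$ are bounded. This includes averages over $\eta$ and over the axes. We choose units so that $\|V\|,\|J\|\le1$.

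For the small angle results we also assume that the quadrupole lines are inhomogeneously broadened, as they are in a glass. Specifically, $V$ is multiplied by an independent factor $\lambda$ with a smooth density $\nu(\lambda)$ supported in $[\frac12,2]$. The density may be arbitrarily narrow, but it is held fixed as $\theta\to0$.

Brackets $\av{\cdots}$ denote the ensemble average. The letters $C$ and $c$ denote positive constants that may depend on the ensemble, but not on $\theta$, $T$, the phonon frequency or the TLS parameters.

\medskip\noindent{\it Spin $3/2$.}
For one nucleus with $I=3/2$, every quadrupole operator squares to a multiple of the identity\cite{Avron}. In particular $V_L^2=V_R^2=\Lambda^2/4$, where $\Lambda$ is the nuclear splitting. Hence $V_L+V_R$ and $V_L-V_R$ anticommute, and they can be written as $a\mu_z$ and $b\mu_x$ with Pauli matrices $\mu$. Here
\begin{equation}
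a=\Lambda\cos\frac\Theta2,\quad b=\Lambda\sin\frac\Theta2,\quad
\cos\Theta=\frac{\Tr V_LV_R}{\Tr V_L^2}.
\end{equation}
For an axial EFG whose axis turns by $\theta$, $\cos\Theta=(3\cos^2\theta-1)/2$. Apart from Kramers doubling,
\begin{equation}
2H=\Delta\sigma_z+\Delta_0\sigma_x+b\,\sigma_z\mu_x+a\,\mu_z .
\end{equation}

Neighboring terms in this sum anticommute, and all other pairs commute. As for the transverse Ising chain\cite{LSM}, the four operators can be represented as $i\xi_0\xi_1,\dots,i\xi_3\xi_4$ with five Majorana operators. Then $H=\frac i2(\xi_0,\xi_2,\xi_4)M(\xi_1,\xi_3)^T$, where
\begin{equation}
M=\begin{pmatrix}\Delta&0\\-\Delta_0&b\\0&-a\end{pmatrix}.
\end{equation}
The singular value decomposition of $M$ gives $H=\frac i2\sum_{k=1,2}\varepsilon_ke_ko_k$, with new Majorana operators $e_k$, $o_k$ and a zero mode $e_0$. The trace and determinant of $M^TM$ are
\begin{align}
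\varepsilon_1^2+\varepsilon_2^2&=\Delta^2+\Delta_0^2+\Lambda^2,\nonumber\\
\varepsilon_1^2\varepsilon_2^2&=\Lambda^2\Delta^2+a^2\Delta_0^2 .
\end{align}
This is the spectrum found for axial $I=1$ in Ref.~\onlinecite{Ser07}, without its decoupled doublet. The relations are linear in $\Delta^2$ and $\Delta_0^2$, so they can be inverted:
\begin{align}
b^2\Delta^2&=\varepsilon_1^2\varepsilon_2^2-a^2(\varepsilon_1^2+\varepsilon_2^2-\Lambda^2),\nonumber\\
b^2\Delta_0^2&=(\varepsilon_1^2-\Lambda^2)(\Lambda^2-\varepsilon_2^2),
\qquad\varepsilon_2\le\Lambda\le\varepsilon_1 .
\label{inv}
\end{align}

We also need the matrix elements of $\sigma_z=i\xi_0\xi_1$. Write $\xi_0=\sum_{k=0}^2\psi_ke_k$ and $\xi_1=\sum_{k=1}^2\phi_ko_k$. The null vector $(a\Delta_0,a\Delta,b\Delta)$ of $M^T$ and the eigenvectors of $M^TM$ give, for $k=1,2$,
\begin{equation}
\psi_0^2=\frac{a^2\Delta_0^2}{\varepsilon_1^2\varepsilon_2^2},\quad
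\phi_k^2=\frac{|\varepsilon_k^2-\Lambda^2|}{\varepsilon_1^2-\varepsilon_2^2},\quad
\psi_k=\frac{\Delta\phi_k}{\varepsilon_k}.
\label{one}
\end{equation}
Thus $\sigma_z$ flips mode $k$ alone with weight $\psi_0^2\phi_k^2$. It flips both modes, at frequency $\varepsilon_1\pm\varepsilon_2$, with weight
\begin{equation}
(\psi_1\phi_2\mp\psi_2\phi_1)^2=
\frac{b^2\Delta^2\Delta_0^2}{\varepsilon_1^2\varepsilon_2^2(\varepsilon_1\pm\varepsilon_2)^2}.
\label{two}
\end{equation}

\section{Heat Conductivity}

A strain $e$ couples to the TLS through $\gamma_\alpha e\,\sigma_z$. The golden rule gives the inverse mean free path of a phonon of polarization $\alpha$ as
$\ell_\alpha^{-1}=\pi P_0\gamma_\alpha^2\omega\av{F(\omega)}/\rho v_\alpha^3$. Here $\rho$ is the density, $v_\alpha$ is the sound velocity, and
\begin{equation}
F=\frac12\int\frac{d\Delta\,d\Delta_0}{\Delta_0}\sum_{ij}(p_i-p_j)|(\sigma_z)_{ij}|^2\delta(\omega-\omega_{ij}),
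\label{F}
\end{equation}
with Gibbs weights $p_i$. For $\theta=0$ this equals $\tanh(\beta\omega/2)$. We define the relative absorption $\Phi=\av{F}/\tanh(\beta\omega/2)$. The kinetic formula for the heat carried by Debye phonons\cite{Phi87,Akb07} then becomes
\begin{equation}
\Sigma(T)=\int_0^\infty\frac{D(\omega)\,d\omega}{\Phi(\omega)},\quad
D=\frac{2\beta}{\pi^2}\frac{x^3\cosh x}{\sinh^3x},
\label{Sig}
\end{equation}
where $x=\beta\omega/2$. The weight $D$ satisfies
\begin{equation}
\int D\,d\omega=1,\qquad\int\omega^2D\,d\omega=\frac{4\pi^2}3T^2 .
\label{mom}
\end{equation}
Since $D(0)=2\beta/\pi^2$ is not zero, a change of $\Phi$ of order one in a narrow band of low frequencies changes $\Sigma$ in proportion to the width of that band. This is the origin of the first order effect.

To average over $\lambda$, rescale $\Delta$ and $\Delta_0$ by $\lambda$ and use $p_j=e^{-\beta\omega}p_i$. The delta function can then be integrated:
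\begin{align}
\Phi={}&\frac{1+e^{-\beta\omega}}{2\omega}\Big\langle\int\frac{d\Delta\,d\Delta_0}{\Delta_0}\sum_{ij}|(\sigma_z)_{ij}|^2\nonumber\\
&\times\lambda^2\nu(\lambda)\,p_i(\beta\lambda)\big|_{\lambda=\omega/\omega_{ij}}\Big\rangle .
\label{Phi}
\end{align}
Here the eigenstates are those for $\lambda=1$, and $p_i(\beta\lambda)$ is taken at inverse temperature $\beta\lambda$. Only pairs with $\omega/2\le\omega_{ij}\le2\omega$ contribute.

We split $\Phi=\Phi_<+\Phi_>$ into the contributions of $E<4\omega$ and $E>4\omega$. Both are nonnegative and even in $\theta$. At $\theta=0$ they equal 1 and 0.

\medskip\noindent{\it The ordinary resonance, $E<4\omega$.}
Put $k(y)=y^{-4}\nu(1/y)$. By Eq.~(\ref{comm}),
\begin{align}
\Phi_<&=\frac{1+e^{-\beta\omega}}{2\omega^3}\av{\int_{E<4\omega}d\Delta\,\Delta_0d\Delta_0\;G},\nonumber\\
G&=\sum_{ij}|(\sigma_y)_{ij}|^2\,k(y)\,p_i(\beta/y)\big|_{y=\omega_{ij}/\omega}.
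\label{G0}
\end{align}
The domain of integration has measure proportional to $\omega^3$, so it suffices to estimate $G$. Let $\hat\rho$ be the Gibbs state, and define $A(s)$ by $k(y)\hat\rho(\beta/y)=\int ds\,A(s)e^{isy}$. Then
\begin{equation}
G=\int ds\,\Tr\big[A(s)e^{-isH/\omega}\sigma_ye^{isH/\omega}\sigma_y\big].
\label{G}
\end{equation}
This expression is smooth in $H$, even at level crossings.

To bound its derivatives, write $\hat\rho=e^{-X}/\Tr e^{-X}$ with $X=\beta(H-E_0)/y$. The constant $E_0$ is frozen at the ground energy of the Hamiltonian about which we differentiate, so $X\ge0$ and $\Tr e^{-X}\ge1$. By Duhamel's formula, each derivative with respect to a parameter of $H$ inserts a factor $\beta\,\partial H$ between operators $e^{-tX}$ with $0\le t\le1$. Derivatives with respect to $y$ are harmless, because $(tX)^ne^{-tX}$ is bounded. Four integrations by parts in $y$ show that $A(s)$ and its parameter derivatives decay as $(1+|s|)^{-4}$. Each derivative of $e^{isH/\omega}$ inserts a factor $s\,\partial H/\omega$.

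We apply this in two ways. In the frame (\ref{Ht}), the derivatives of $\tilde H$ with respect to $\theta$ are bounded by $\Delta_0\le4\omega$, and those of $\tilde\sigma_y$ by one. Hence $|\partial_\theta^2G|\le C(1+\beta\omega)^2$.

In the frame (\ref{H}), replace $W$ by $rW$ at fixed $\bar V$, with $|r|\le1$. Then $\|\partial_rH\|\le C\theta$, and so $|\partial_r^2G|\le C\theta^2(\beta+1/\omega)^2$. The function $\Phi_<$ is even in $r$. It equals one at $r=0$, where the nuclei decouple. Taylor's theorem, in $\theta$ and in $r$ respectively, gives
\begin{equation}
|\Phi_<-1|\le C\theta^2(1+\beta\omega)^2\min(1,\omega^{-2}).
\label{in}
\end{equation}

We also need a lower bound that does not deteriorate at large $\beta\omega$. Keep only the ground state $|0\rangle$ of $\tilde H$ in the sum over $i$ in Eq.~(\ref{G0}). Its weight is at least $1/2N$. The commutator of $\tilde H$ with $\tau_\pm$ gives
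\begin{equation}
\|(\tilde H-E_0\mp E)\tau_\pm|0\rangle\|\le C\theta E .
\end{equation}
Since $\tilde H\ge E_0$, it follows that $\|\tau_-|0\rangle\|\le C\theta$. The unit vector $\tilde\sigma_y|0\rangle$ therefore equals $-i\tau_+|0\rangle+O(\theta)$, and the excitation energy of the latter vector has a root mean square deviation $O(\theta E)$ from $E$. As $k$ is Lipschitz, $G\ge[k(E/\omega)-C\theta]/2N$. Using $\int y^2k(y)\,dy=1$, we find for small $\theta$
\begin{equation}
\Phi\ge\Phi_<\ge c\qquad\mbox{for all }\omega,\ T .
\label{low}
\end{equation}

\medskip\noindent{\it Level crossings, $E>4\omega$.}
Let $v_m$ be the distinct eigenvalues of $V$, in increasing order, and $P_m$ their projectors. Let $d$ be the distance from $E$ to the set of differences $\Omega=v_n-v_m$, which includes zero. Decompose $W=\sum_\Omega W_\Omega$ with $[V,W_\Omega]=\Omega W_\Omega$. Equation (\ref{H}) gives
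\begin{align}
[H,\tau_\pm]&=\pm E\tau_\pm+O(\theta),\nonumber\\
[H,\tau_z]&=uW(\tau_+-\tau_-),\\
[H,W_\Omega\tau_\pm]&=(\Omega\pm E)W_\Omega\tau_\pm+O(\theta^2),\nonumber
\end{align}
with errors in operator norm.

Take matrix elements between exact eigenstates with $\omega/2\le\omega_{ij}\le2\omega$. The first line bounds $|(\tau_x)_{ij}|$ by $C\theta/E$. The second bounds $|(\tau_z)_{ij}|$ by $Cu\theta/\omega$. For $d\ge4\omega$, the third line improves the latter bound by a factor $\theta/d$. Thus $|(\sigma_z)_{ij}|\le Cu\theta/\omega$ throughout the region, and
\begin{equation}
|(\sigma_z)_{ij}|\le Cu\Big[\frac\theta E+\frac\theta\omega\min\Big(1,\frac\theta d\Big)\Big],\quad d\ge4\omega .
\end{equation}
We insert these bounds in Eq.~(\ref{Phi}). The factor $u^2$ makes the $\varphi$ integral converge, and the energies with $d<4\omega$ have total length at most $C\omega$. With $z=\omega/\theta$, the result is
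\begin{equation}
\Phi_>\le C(z^{-2}+z^{-3}).
\label{out}
\end{equation}
For $K\ge4z$, the part of $\Phi_>$ that comes from $d>K\theta$ is at most $C(z^{-1}+z^{-3})/K$. All these estimates are uniform in $T$ and in $V$, however close its levels may be.

Now let $\theta\to0$ at fixed $z$, $V$ and $J$, with $\beta$ tending to a finite limit. By the last estimate, only the windows $E=\Omega+\theta\delta$ with $|\delta|\le K$ matter, where $K\to\infty$ at the end. In each window $H$ differs by $O(\theta)$ from a fixed Hamiltonian, so first order degenerate perturbation theory becomes exact in the limit\cite{Kato}. The bound $|(\sigma_z)_{ij}|\le Cu/z$ allows us to take the limit inside the integral.

Because $P_m[J,V]P_m=0$, nothing is split at first order within a single nuclear level. In the window $\Omega=0$, the only low transition frequency is therefore $E$. It exceeds $4\omega$ and does not contribute.

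In a window $\Omega>0$, the states $|+\rangle\otimes P_m$ cross the states $|-\rangle\otimes P_n$ whenever $v_n-v_m=\Omega$. On this subspace $\sigma_z$ reduces to $w\tau_z$, and the effective Hamiltonian is
\begin{equation}
\frac\theta2\begin{pmatrix}\delta&-uY\\-uY^\dagger&-\delta\end{pmatrix},
\quad Y=i(v_n-v_m)P_mJP_n .
\end{equation}
Each nonzero singular value $\Gamma$ of $Y$ defines an independent pair of states. Its splitting is $\theta(\delta^2+u^2\Gamma^2)^{1/2}$, and its squared matrix element is $w^2u^2\Gamma^2/(\delta^2+u^2\Gamma^2)$. Each state of the pair has the Gibbs weight
\begin{equation}
q_{mn}=\frac{\pi_m\pi_n}{\pi_m+\pi_n},\qquad\pi_m=\frac{e^{-\beta v_m}}{\Tr e^{-\beta V}} .
\end{equation}
From here on, $\Gamma$ and $q_{mn}$ refer to $\lambda V$, and $\lambda$ is included in the ensemble average. Before that average, a pair contributes to $\Phi$ the amount
\begin{align}
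&q_{mn}\int_0^\pi\frac{d\varphi}u\,\frac{w^2u^2\Gamma^2}{z^2}\,
\frac{2z}{\sqrt{z^2-u^2\Gamma^2}}\nonumber\\
&\qquad=4q_{mn}L(z/\Gamma).
\end{align}
The last fraction comes from the integral over $\delta$, and the range is restricted to $u\Gamma<z$. The function $L$ is
\begin{align}
L(y)&=\frac1y\int_0^1\!dw\,{\rm Re}\frac{w^2}{\sqrt{y^2-1+w^2}}\nonumber\\
&=\frac12+\frac{1-y^2}{4y}\ln\Big|\frac{1+y}{1-y}\Big| .
\end{align}
This is the Lindhard function, familiar from the electron gas. It decreases from $L(0)=1$ and behaves as $1/3y^2$ at large $y$. The first form shows that $\int_0^\infty L\,dy=\pi^2/8$.

The uniform bound (\ref{out}) permits the ensemble average, and we obtain
\begin{equation}
\Phi_>(\theta z)\to R(z)=\Big\langle\sum_{m<n}4q_{mn}\sum_\Gamma L(z/\Gamma)\Big\rangle .
\label{R}
\end{equation}
The height of this absorption peak does not depend on $\theta$. Only its width does.

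As a check, insert the peak in the Kramers--Kronig integral $\int d\omega\,\delta F/\omega$. For axial $I=1$ with splitting $\Lambda\ll T$, one has $q_{mn}=1/6$ and $\Gamma=\Lambda$, and the integral is $\pi^2\theta\Lambda/24T$. This agrees with the small angle limit of the permittivity correction $(\pi^2\Lambda/12T)\cos\theta\,(1-\cos\theta)/\sin\theta$ of Ref.~\onlinecite{Ser07}.

\medskip\noindent{\it The first order law.}
By Eq.~(\ref{low}), $1/\Phi$ differs from $1/(1+\Phi_>)$ by at most $C|\Phi_<-1|$. Equation (\ref{in}) then gives, at all temperatures,
\begin{equation}
\Sigma=1-\int D\,\frac{\Phi_>}{1+\Phi_>}\,d\omega+O\big(\theta^2\min(1,\beta)\big).
\label{split}
\end{equation}
In particular, any enhancement is at most $O(\theta^2)$.

Now substitute $\omega=\theta z$. The factor $TD$ is bounded and tends to $2/\pi^2$. By Eq.~(\ref{out}), the other factor is at most $C\min(1,z^{-2})$. Dominated convergence gives
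\begin{equation}
\boxed{\begin{aligned}
\Sigma(T)&=1-\frac\theta T\,[\,g(T)+o(1)\,],\\
g(T)&=\frac2{\pi^2}\int_0^\infty\frac{R(z)}{1+R(z)}\,dz .
\end{aligned}}
\label{main}
\end{equation}
The argument holds along any sequence with $\theta\to0$ and $\beta$ convergent, including $\beta\to0$, and $g$ is continuous in $\beta$. Hence the term $o(1)$ vanishes as $\theta\to0$ uniformly on $T\ge T_0$, for every $T_0>0$.

Since $0\le L\le1$, the coefficient obeys
\begin{equation}
\frac{g_0}{1+R(0)}\le g\le g_0,\qquad g_0=\Big\langle\sum_{m<n}q_{mn}\sum_\Gamma\Gamma\Big\rangle .
\label{gb}
\end{equation}
It is therefore bounded away from zero on $T\ge T_0$, except in the trivial case where $[J,V]=0$ for almost every TLS.

For example, take an axial $I=1$ nucleus with $\epsilon_q>0$, an axis that turns by $\theta$, and a narrow $\nu$. Then $\Gamma=3\epsilon_q$ and $q_{01}=r/[(1+r)(1+2r)]$, where $r=e^{-3\epsilon_q/T}$. At $T=2\epsilon_q$, Eq.~(\ref{gb}) places the first order reduction between $0.12\,\theta$ and $0.19\,\theta$.

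\medskip\noindent{\it Low temperatures.}
As $T\to0$ the weights $q_{mn}$ freeze out, and the second order terms take over. For this part we assume that the lowest level of $V$ is a single state or a single Kramers doublet, with a gap of at least $\Lambda_0>0$ throughout the ensemble. This holds for $I=1$, $3/2$ and $2$ with fixed $\epsilon_q>0$ and any distribution of $\eta$, which are the cases of Ref.~\onlinecite{Akb07}.

For small $E$ and $\theta$, the two lowest levels of $\tilde H$ are isolated from the rest. In the Kramers case each is doubly degenerate, and squared matrix elements below are summed over the two final states. Their contribution to $F$, with the other levels left unpopulated, is $f(\omega)\tanh(\beta\omega/2)$, where
\begin{equation}
f(\omega)=\frac12\int_0^\pi u\,d\varphi\,\frac{E^2}{\omega^2}\,
\frac{|(\sigma_y)_{01}|^2}{\partial\omega_{01}/\partial E}\bigg|_{\omega_{01}=\omega}.
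\label{f}
\end{equation}

The effective Hamiltonian of these levels is analytic in $(\Delta,\Delta_0,\theta)$\cite{Kato}. Up to a constant and a change of basis, its linear part is $\frac12(\Delta\sigma_z+\chi\Delta_0\sigma_x)$. Here $\chi=1+O(\theta^2)$ is the overlap of the nuclear ground states. In the Kramers case, time reversal makes the overlap matrix equal to $\chi$ times a unitary matrix, so the same form holds. It follows that $\omega_{01}/E$ and $|(\sigma_y)_{01}|^2$ are analytic in $(E,\theta)$, uniformly in $\varphi$. By the implicit function theorem, $f$ is analytic in $(\omega,\theta)$.

The function $f$ is even in $\theta$. It is also even in $\omega$, because $E\to-E$ is equivalent to $\varphi\to\pi-\varphi$ after conjugation by $\sigma_z$. Clearly $f=1$ at $\theta=0$. Also $f(0)=1$ at every small $\theta$, because the measure $d\Delta_0/\Delta_0$ is invariant under $\Delta_0\to\chi\Delta_0$. Therefore $f-1$ is $\theta^2\omega^2$ times an analytic function of $\theta^2$ and $\omega^2$.

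The leading coefficient follows from second order perturbation theory in $\sigma_zW/2$. Let $n$ label the excited nuclear states, with excitation energies $\Lambda_n$, and put $Q_n=\theta^2\Lambda_n^2|J_{0n}|^2/4$. To order $\theta^2$,
\begin{align}
\omega_{01}&=E-\sum_n\frac{2Q_nu^2E}{\Lambda_n^2-E^2},\\
|(\sigma_y)_{01}|&=1-\sum_n2Q_n\Big[\frac{w^2}{\Lambda_n^2}+\frac{u^2\Lambda_n^2}{(\Lambda_n^2-E^2)^2}\Big].\nonumber
\end{align}
In Eq.~(\ref{f}), $u^2$ averages to $2/3$ and $w^2$ to $1/3$. This leaves
\begin{equation}
f=1+\frac{\theta^2}3\sum_n\frac{|J_{0n}|^2\omega^2}{\Lambda_n^2-\omega^2}+O(\theta^4\omega^2).
\label{f2}
\end{equation}

It remains to bound the other contributions. Fix a frequency $\omega_0\ll\Lambda_0$ and take $T\le1$. There are three terms to consider.

(i) For $\omega<\omega_0$, the difference $\Phi_<-\av f$ is obtained from Eq.~(\ref{G}) by replacing $\hat\rho$ with $\hat\rho-\hat\rho_0$, where $\hat\rho_0$ is the Gibbs state of the two lowest levels. Because of the gap, this operator and its derivatives are $O(e^{-c/T})$. The difference is even in $\theta$ and vanishes at $\theta=0$, so it is $O(\theta^2e^{-c/T})$.

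(ii) For $\omega<\omega_0$ and $E>4\omega$, Weyl's inequality in the two frames shows that the first gap of $H$ is at least $(1-C\theta)\min(E,\Lambda_0)>2\omega$. It also shows that all higher levels lie at least $\Lambda_0-C\theta$ above the ground level. Every transition counted in $\Phi_>$ therefore starts from a state of weight $O(e^{-c/T})$, and the bound (\ref{out}) acquires this factor. These transitions lower $\Sigma$ by a nonnegative amount $\Sigma_c\le C\int D\min(1,\Phi_>)\,d\omega$.

(iii) For $\omega>\omega_0$, Eqs.~(\ref{in}), (\ref{low}) and (\ref{out}) bound the contribution to $\Sigma-1$ by $C\theta^2e^{-c/T}$.

Combining these estimates with Eqs.~(\ref{mom}) and (\ref{f2}), we find for small $\theta$ and $T$
\begin{equation}
\boxed{\begin{aligned}
\Sigma&=1-\frac{4\pi^2}9\theta^2T^2\big[B+O(\theta^2+T^2)\big]-\Sigma_c,\\
B&=\Big\langle\sum_n\frac{|J_{0n}|^2}{\Lambda_n^2}\Big\rangle,\qquad0\le\Sigma_c\le C\theta e^{-c/T}.
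\end{aligned}}
\label{lowT}
\end{equation}
Suppose that $B>0$, which means that the rotation changes the nuclear ground level for a positive fraction of the TLS. Then Eq.~(\ref{lowT}) gives $\Sigma<1$ below a temperature $T_0$ that does not depend on $\theta$. Equation (\ref{main}) gives the same inequality above $T_0$. Hence there is an angle $\theta_0>0$ such that
\begin{equation}
\boxed{\kappa(T)<\kappa_{TLS}(T)\quad\mbox{for all }T>0,\ \ 0<\theta<\theta_0 .}
\label{allT}
\end{equation}

\medskip\noindent{\it Spin $3/2$ at all angles.}
Here neither a small angle nor an average over $\lambda$ is needed. Let $0<\Theta<\pi$. The integrand of Eq.~(\ref{F}) is even in $\Delta$, so we restrict it to $\Delta>0$ and drop the factor $\frac12$. Equation (\ref{inv}) gives the measure
\begin{equation}
\frac{d\Delta\,d\Delta_0}{\Delta_0}=
\frac{(\varepsilon_1^2-\varepsilon_2^2)\,\varepsilon_1\varepsilon_2}{b^2\Delta\Delta_0^2}\,d\varepsilon_1d\varepsilon_2 .
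\label{meas}
\end{equation}

A transition of one mode has the population factor $\tanh(\beta\omega/2)$. Let $\zeta$ be the squared energy of the other mode. By Eqs.~(\ref{one}) and (\ref{meas}), the coefficient of this population factor is
\begin{align}
S&=\frac{a^2|\Lambda^2-\omega^2|}{2b^2\omega}\int\frac{d\zeta}{\zeta\Delta}\nonumber\\
&=\frac{a^2|\Lambda^2-\omega^2|}{b\,\omega}\int\frac{dr}{|r^2-a^2(\Lambda^2-\omega^2)|}.
\end{align}
In the second line $r=b\Delta$, so that $r^2=\zeta(\omega^2-a^2)+a^2(\Lambda^2-\omega^2)$. The range of $r$ is $(b\omega,\infty)$ for $a<\omega<\Lambda$, and $(0,b\omega)$ otherwise. With $t=\omega\tan(\Theta/2)/|\Lambda^2-\omega^2|^{1/2}$, this gives
\begin{equation}
S(\omega)=\begin{cases}\dfrac1{2t}\ln\Big|\dfrac{1+t}{1-t}\Big|,&\omega<\Lambda,\\[8pt]
\dfrac{\arctan t}t,&\omega>\Lambda .\end{cases}
\end{equation}

A transition of both modes has the population factor $\frac12[\tanh(\beta\varepsilon_1/2)\pm\tanh(\beta\varepsilon_2/2)]$. We combine the two signs by setting $y=\pm\varepsilon_2$ and $\varepsilon_1=\omega-y$. Equations (\ref{two}) and (\ref{meas}) then give the exact absorption
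\begin{equation}
\boxed{\begin{aligned}
F={}&S(\omega)\tanh\frac{\beta\omega}2+\int_{-\Lambda}^{y_+}\!dy\,
\frac{(\omega-2y)\,\Delta(y)}{2\omega|y|(\omega-y)}\\
&\times\Big[\tanh\frac{\beta(\omega-y)}2+\tanh\frac{\beta y}2\Big].
\end{aligned}}
\label{exact}
\end{equation}
Here $y_+=\min(\Lambda,\omega-\Lambda)$, and $\Delta(y)$ is the positive root of the first line of Eq.~(\ref{inv}), taken as zero where there is no real root.

Two limits check this formula. For $\Lambda\ll\omega\ll T$, the two terms contribute $(\Theta/2)\cot(\Theta/2)$ and $1-(\Theta/2)\cot(\Theta/2)$ to $\Phi$, so the standard model is recovered. For $\omega\to0$ one finds $\Phi=1+\cosh^{-2}(\beta\Lambda/2)$, which equals $1+R(0)$ from Eq.~(\ref{R}).

For $\omega<\Lambda/2$, the integral in Eq.~(\ref{exact}) runs over an interval of length $\omega$, on which $|y|>\Lambda/2$ and $\Delta(y)\le3\Lambda/2$. It is therefore at most $Ce^{-\beta\Lambda/2}\tanh(\beta\omega/2)$, uniformly in $\Theta$. At all frequencies $\Phi\ge S$. The function $S$ tends to a positive constant at infinity, and its only zero is of the form $|\omega-\Lambda|^{1/2}$, so $1/S$ is locally integrable. Frequencies above $\Lambda/2$ thus make an exponentially small contribution to Eq.~(\ref{Sig}) as $T\to0$. Expanding $S=1+t^2/3+\cdots$, we obtain at every angle $\Theta<\pi$
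\begin{equation}
\Sigma=1-\frac{4\pi^2}9\tan^2\frac\Theta2\,\frac{T^2}{\Lambda^2}+O(T^4).
\label{low32}
\end{equation}
This extends Eq.~(\ref{lowT}) to large angles.

A different behavior appears as $\Theta\to\pi$, where the overlap $a/\Lambda$ of the nuclear ground states vanishes. This happens for $\eta=1$ and a rotation near $90^\circ$ about the principal axis with zero EFG. Let $a/\Lambda\to0$ at fixed $T/a$. For $\omega$ of order $a$, the integral in Eq.~(\ref{exact}) disappears and $t\to\omega/a$. Fatou's lemma gives
\begin{equation}
\liminf\Sigma\ge\int_0^\infty\frac{(2\omega/a)\,D(\omega)\,d\omega}{\ln|(a+\omega)/(a-\omega)|}.
\label{big}
\end{equation}
For $T\gg a$, the right side grows as $(4\pi^2/3)(T/a)^2$. The maximum of $\Sigma$ over temperature therefore diverges as $\Theta\to\pi$. This is the thermal counterpart of the suppressed tunneling described by Burin {\it et al.}\cite{Burin}, and a single nucleus suffices to produce it.

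\section{Summary and Conclusion}

We have calculated the heat conductivity of a glass whose TLS carry nuclear quadrupoles, keeping the coupling between the two tunneling levels. For a small rotation angle there are three regimes, separated by the nuclear splitting $\Lambda$.

For $T\gg\Lambda$, the conductivity approaches the standard result from below, with a relative correction $-\theta g(\infty)/T$. The approach is slow because the correction comes from phonons of frequency $\omega\sim\theta\Lambda$, which carry a fraction of order $\theta\Lambda/T$ of the heat.

For $T\sim\Lambda$, the reduction is of order $\theta$. It is caused by TLS whose splitting matches a nuclear transition. The rotation turns each such crossing into a new pair of closely spaced levels, and these pairs add the absorption peak (\ref{R}).

For $T\ll\Lambda$, the crossings are no longer populated. If the nuclear ground level is gapped as assumed above, its main effect is to rescale $\Delta_0$, which leaves the distribution of tunneling amplitudes unchanged. The ratio $\Sigma$ returns to one as in Eq.~(\ref{lowT}).

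At small angles $\Sigma(T)$ thus has a minimum, in place of the rise to a plateau found in Ref.~\onlinecite{Akb07}. The exact solution for $I=3/2$ shows that the plateau is absent at large angles too. It also shows that the enhancement can be far larger than one percent when the nuclear ground states are nearly orthogonal. For other spins at large angles we have not determined the sign of $\Sigma-1$.

Like Ref.~\onlinecite{Akb07}, our calculation assumes independent TLS, resonant absorption and an infinite sample. To observe Eq.~(\ref{main}), the homogeneous level widths must be small compared with $\theta\Lambda$, and the sample must be larger than the mean free path at that frequency. Both conditions favor glasses with large quadrupole moments, such as those of Ref.~\onlinecite{Luck}. A measurement of the ultrasonic attenuation near $\omega\sim\theta\Lambda$ would test Eq.~(\ref{R}) directly.

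\end{document}
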